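# Multiplicativity for the tri-symmetric group by splitting a projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that every unitary representation of the infinite tri-symmetric group gives a functor from a category of checker-boards to Hilbert spaces. We give a short self-contained proof, for any number of factors. The projection onto the vectors fixed by an infinite symmetric group is the product of two projections, one for the odd points and one for the even points. For suitable representatives of two boards, each representative absorbs one of these projections, and the theorem follows.

## 1. Introduction

### The theorem

Put $\mathbb N=\{1,2,\dots\}$ and $[\alpha]=\{1,\dots,\alpha\}$, with $[0]=\varnothing$. Fix $n\ge1$. The *$n$-symmetric group* $\mathbb G$ consists of the tuples $g=(g_1,\dots,g_n)$ of permutations of $\mathbb N$ that agree with one another outside a finite set. The tri-symmetric group is the case $n=3$.

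We identify the diagonal subgroup of $\mathbb G$ with the group of all permutations of $\mathbb N$. For $Z\subset\mathbb N$, let $K_Z$ be the group of diagonal elements that fix every point outside $Z$. The subgroups $K(\alpha)=K_{\mathbb N\setminus[\alpha]}$ form a base of neighbourhoods of $1$ in $\mathbb G$.

The double cosets $[g]_{\alpha\beta}=K(\alpha)gK(\beta)$ are the morphisms $\beta\to\alpha$ of a category $\mathbb S$ with objects $0,1,2,\dots$ and involution $[g]_{\alpha\beta}^*=[g^{-1}]_{\beta\alpha}$. They are encoded by surfaces called boards, and the composition $a\circ b$ is a gluing of boards. Section 2 gives the details.

Let $\rho$ be a strongly continuous unitary representation of $\mathbb G$ on a Hilbert space $H$. Let $H(\alpha)$ be the space of $K(\alpha)$-fixed vectors, and let $P(\alpha)$ be the orthogonal projection onto it. For $a=[g]_{\alpha\beta}$, define $\bar\rho(a)=P(\alpha)\rho(g)|_{H(\beta)}$. Equivalently,

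$$
\langle\bar\rho(a)\xi,\eta\rangle=\langle\rho(g)\xi,\eta\rangle
\qquad(\xi\in H(\beta),\ \eta\in H(\alpha)).
$$

This formula shows that $\bar\rho(a)$ is a contraction independent of the choice of $g\in a$. It also shows that $\bar\rho([1]_{\alpha\alpha})=1$ and $\bar\rho(a^*)=\bar\rho(a)^*$.

**Theorem 1** (Neretin [N1, Theorem 3.1 and §5]). *For all $\alpha,\beta,\gamma\ge0$, all $a\in K(\alpha)\backslash\mathbb G/K(\beta)$ and all $b\in K(\beta)\backslash\mathbb G/K(\gamma)$,*

$$
\bar\rho(a)\,\bar\rho(b)=\bar\rho(a\circ b).
$$

*Thus $\bar\rho$ is a $*$-representation of the category $\mathbb S$.*

### Earlier proofs

Theorems of this kind go back to Ismagilov and Olshanski. The case $n=2$ is treated in [O]. The proof in [N1] follows the general scheme of [N2, Chapter VIII]; see also the survey [N3]. It uses a *weak zero*: a sequence $h_j\in K(\beta)$ such that $h_j(x)\to\infty$ for every $x>\beta$. It combines two results.

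* **Stabilization.** For $p\in a$ and $q\in b$, the double coset of $ph_jq$ is eventually $a\circ b$ [N1, Theorem 2.4].
* **The weak limit theorem.** The operators $\rho(h_j)$ converge weakly to $P(\beta)$ [N1, Proposition 3.2].

The second result belongs to the Lieberman–Olshanski theory of representations of the full symmetric group, and [N1] quotes it from [N2]. To prove it directly, one shows that $\bigcup_\alpha H(\alpha)$ is dense, shows that the weak limit exists, and identifies the limit; compare [Ne, §2]. Devyatkova's recent treatment of Young subgroups [D, §2] uses versions of the same two steps.

Another route, due to Olshanski, approximates $P(\beta)$ by averages over finite or compact subgroups. It then shows that convolutions of double cosets concentrate at their product; see [N4].

### What is new

The contribution of this note is the proof. We replace the approximation of $P(\beta)$ by an exact factorization

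$$
P(\beta)=P_YP_X ,
$$

where $X$ and $Y$ are the odd and the even integers greater than $\beta$, and $P_Z$ is the projection onto the $K_Z$-fixed vectors. The definition of gluing already supplies representatives of $a$ and $b$ that absorb the two factors.

The proof therefore needs neither stabilization nor the weak limit theorem. It also uses no averaging, no classification of representations, and no density of $\bigcup_\alpha H(\alpha)$. It quotes nothing beyond the elementary properties of orthogonal projections. To my knowledge, multiplicativity has not been proved in this way before.

Two ideas are borrowed. Formula (1) below is the permutation form of Olshanski's block-matrix product of double cosets [N5, §1.8]. The conjugation step in Lemma 2 is Mautner's argument [M]; Neretin uses the Mautner phenomenon to compare spaces of fixed vectors in [N6, §4.3]. Lemma 2 could also be deduced from Lieberman's classification [L], and it is a relative of the dissociation property studied in [BJJ].

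Section 2 sets out the definitions, and Section 3 is the whole proof. Section 4, which Theorem 1 does not need, recovers the two results above and the converse theorem of [N1].

## 2. Boards and gluing

An *$(\alpha,\beta)$-board* is a family of bijections

$$
a_c:[\beta]\sqcup X\longrightarrow[\alpha]\sqcup X'\qquad(c=1,\dots,n)
$$

that agree outside a finite set. Here $X$ and $X'$ are countably infinite, and boards are considered up to renaming the elements of $X$ and of $X'$. Elements of the source are *black faces* and elements of the target are *white faces*. The faces in $[\beta]$ and $[\alpha]$ are *labelled*.

**Boards are double cosets.** Numbering $X$ by $\mathbb N\setminus[\beta]$ and $X'$ by $\mathbb N\setminus[\alpha]$ turns a board into an element of $\mathbb G$, and every element arises in this way. Changing the numberings amounts to multiplying by $K(\beta)$ on the right and by $K(\alpha)$ on the left.

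**Boards are surfaces.** Take an $n$-gon for each face, with sides coloured $1,\dots,n$, anticlockwise on black faces and clockwise on white ones. Glue side $c$ of the black face $x$ to side $c$ of the white face $a_c(x)$. The maps $a_c$ can be read back from the resulting surface.

A pair of unlabelled faces $x,x'$ with $a_c(x)=x'$ for all $c$ forms a sphere, called an *empty cheburek* in [N1]. All but finitely many faces lie in empty chebureks. Every board thus has countably infinitely many of them, so *adding countably many empty chebureks does not change a board*. Discarding all of them loses no information and gives the compact surfaces of [N1].

**Gluing.** Let $a$ be as above, and let $b$ be a $(\beta,\gamma)$-board with maps $b_c:[\gamma]\sqcup Y'\to[\beta]\sqcup Y$. The board $a\circ b$ is defined as follows. For each $j\le\beta$, remove the black face $j$ of $a$ and the white face $j$ of $b$, and glue their boundaries colour to colour. (As usual, any pinched vertices are separated; see [N7, §3.4].)

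Crossing side $c$ of a remaining black face $x$, we arrive at

* $a_c(x)$, if $x\in X$;
* $b_c(x)$, if $x$ is a face of $b$ and $b_c(x)\in Y$;
* $a_c(b_c(x))$, if $x$ is a face of $b$ and $b_c(x)\in[\beta]$.

In other words, $(a\circ b)_c$ is the composite

$$
[\gamma]\sqcup Y'\sqcup X
\xrightarrow{\ b_c\,\sqcup\,\mathrm{id}_X\ }
[\beta]\sqcup X\sqcup Y
\xrightarrow{\ a_c\,\sqcup\,\mathrm{id}_Y\ }
[\alpha]\sqcup X'\sqcup Y. \tag{1}
$$

Gluing is associative, because either bracketing of a triple product is the composite of the three maps, each extended by the identity. The board $[1]_{\beta\beta}$ is a unit, because gluing it on only adds empty chebureks. Inverting (1) gives $(a\circ b)^*=b^*\circ a^*$. So $\mathbb S$ is a category with involution.

## 3. The proof

Recall that $P_Z$ is the orthogonal projection onto the $K_Z$-fixed vectors.

**Lemma 2.** *If $\mathbb N\setminus[\beta]=X\sqcup Y$ with $X$ and $Y$ infinite, then $P(\beta)=P_YP_X$.*

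*Proof.* The group $K_X$ commutes with $K_Y$, so it preserves the range of $P_Y$. Since it acts unitarily, it commutes with $P_Y$. Hence, for any $\xi\in H$, the vector $v=P_YP_X\xi$ is fixed by both $K_X$ and $K_Y$.

The transpositions $t=(x\ y)$ with $x\in X$ and $y\in Y$ are all conjugate under $K_XK_Y$. Therefore $\|\rho(t)v-v\|$ does not depend on $x$ and $y$. As $x,y\to\infty$ we have $t\to1$, so this number is $0$.

Thus every transposition in $K(\beta)$ fixes $v$. These transpositions generate a dense subgroup of $K(\beta)$, so $v\in H(\beta)$. Since $H(\beta)$ lies in the ranges of both $P_X$ and $P_Y$, we get $v=P(\beta)P_YP_X\xi=P(\beta)\xi$. $\square$

**Proof of Theorem 1.** In the middle set of (1), number $X$ by the odd and $Y$ by the even integers greater than $\beta$. Number the unlabelled elements of the two outer sets arbitrarily. The first arrow becomes an element $q\in\mathbb G$ and the second an element $p\in\mathbb G$, with $pq\in a\circ b$. The identity summands in (1) only add empty chebureks, so $p\in a$ and $q\in b$.

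On $Y$, the maps $p_c$ coincide and take values outside $[\alpha]$. On $X$, the maps $q_c^{-1}$ coincide and take values outside $[\gamma]$. Hence

$$
pK_Yp^{-1}\subset K(\alpha),\qquad q^{-1}K_Xq\subset K(\gamma).
$$

Let $\xi\in H(\gamma)$ and $\eta\in H(\alpha)$. By these inclusions, $u=\rho(q)\xi$ is fixed by $K_X$, and $w=\rho(p)^{-1}\eta$ is fixed by $K_Y$. Lemma 2 now gives

$$
\langle\bar\rho(a)\bar\rho(b)\xi,\eta\rangle
=\langle P(\beta)u,w\rangle
=\langle P_Xu,P_Yw\rangle
=\langle u,w\rangle
=\langle\rho(pq)\xi,\eta\rangle .
$$

The last expression is $\langle\bar\rho(a\circ b)\xi,\eta\rangle$. $\square$

## 4. Complements

### 4.1. Stabilization and weak limits

Regard $p\in\mathbb G$ as an $(\alpha,\beta)$-board and $q\in\mathbb G$ as a $(\beta,\gamma)$-board. Let $B(p)$ be the set of unlabelled black faces of $p$ that are not in empty chebureks. Let $W(q)$ be the set of unlabelled white faces of $q$ that are not in empty chebureks. Both are finite subsets of $\mathbb N\setminus[\beta]$.

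**Proposition 3.** *If $B(p)\cap W(q)=\varnothing$, then $[p]_{\alpha\beta}\circ[q]_{\beta\gamma}=[pq]_{\alpha\gamma}$.*

*Proof.* Partition $\mathbb N\setminus[\beta]$ into infinite sets $X\supset B(p)$ and $Y\supset W(q)$. Let $a$ be the part of $p$ with black faces $[\beta]\sqcup X$, and let $b$ be the part of $q$ with white faces $[\beta]\sqcup Y$. Only empty chebureks have been dropped, and infinitely many remain. So $a=[p]_{\alpha\beta}$ and $b=[q]_{\beta\gamma}$.

Rename the white face $p_1(y)$ of $p$ as $y$, for $y\in Y$. Rename the black face $q_1^{-1}(x)$ of $q$ as $x$, for $x\in X$. Then $q$ and $p$ are the two arrows of (1). $\square$

For $h\in K(\beta)$ we have $W(hq)=hW(q)$, and a weak zero eventually moves $W(q)$ off $B(p)$. This proves stabilization. In particular, gluing agrees with the limit definition of the product used in [N3, N7].

Next, let $m\ge\beta$, and let $h\in K(\beta)$ map $[m]\setminus[\beta]$ into $\mathbb N\setminus[m]$. Proposition 3 with $p=1$ and $q=h$ gives

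$$
[1]_{m\beta}\circ[1]_{\beta m}=[h]_{mm}. \tag{2}
$$

By Theorem 1, $P(m)\rho(h)P(m)=P(\beta)$. The weak limit theorem follows, because $\bigcup_mH(m)$ is dense in $H$.

The density has a standard proof. Given $\xi$ and $\varepsilon>0$, some $K(m)$ moves $\xi$ by at most $\varepsilon$. The unique vector of least norm in the closed convex hull of $\rho(K(m))\xi$ then lies in $H(m)$, within $\varepsilon$ of $\xi$.

### 4.2. Continuity is not needed

Call $\alpha$ *large for $(g,\beta)$* if

$$
g_1^{-1}(j)=\dots=g_n^{-1}(j)>\beta\qquad\text{for all } j>\alpha .
$$

This holds for all but finitely many $\alpha$. If $g\in K(\beta)$, it holds for every $\alpha\ge\beta$. For large $\alpha$ we have $g^{-1}K(\alpha)g\subset K(\beta)$, and so $\rho(g)H(\beta)\subset H(\alpha)$.

Now let $\rho$ be any unitary representation of the abstract group $\mathbb G$. The closure of $\bigcup_\alpha H(\alpha)$ is invariant by the previous paragraph. On this subspace $\rho$ is continuous, because a dense set of vectors has open stabilizers. Restricting to it does not change $\bar\rho$. So Theorem 1 holds without the continuity assumption.

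### 4.3. The converse

For completeness we also prove the converse, by the usual inductive limit construction [N1, §6]. A $*$-representation of $\mathbb S$ is a functor to Hilbert spaces and bounded operators that respects the involution.

**Theorem 4** ([N1, Theorem 6.5]). *Up to unitary equivalence, $\rho\mapsto\bar\rho$ is a bijection from the continuous unitary representations of $\mathbb G$ onto the $*$-representations of $\mathbb S$.*

*Proof.* If $\alpha$ is large for $(g,\beta)$, then $W(g)=\varnothing$ for the $(\alpha,\beta)$-board $g$. Proposition 3 gives, for all $f\in\mathbb G$ and all $\delta$,

$$
[f]_{\delta\alpha}\circ[g]_{\alpha\beta}=[fg]_{\delta\beta}. \tag{3}
$$

Let $R$ be a $*$-representation of $\mathbb S$ on spaces $H_\alpha$. By (3), the operators $R([1]_{\alpha\beta})$ with $\alpha\ge\beta$ are compatible isometries. Regard them as inclusions. Let $H$ be the completion of $\bigcup_\alpha H_\alpha$, and let $E_\alpha$ be the projection onto $H_\alpha$. Then $E_\delta|_{H_\alpha}=R([1]_{\delta\alpha})$ for all $\delta,\alpha$.

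For $\xi\in H_\beta$, put

$$
\rho(g)\xi=R([g]_{\alpha\beta})\xi,\qquad \alpha\text{ large for }(g,\beta).
$$

Formula (3) with one factor equal to $1$ shows that this does not depend on $\alpha$ or $\beta$. Formula (3) in general gives $\rho(f)\rho(g)=\rho(fg)$. With $f=g^{-1}$ and $\delta=\beta$, it shows that $\rho(g)$ is isometric. Since $\rho(1)=1$, we obtain a unitary representation on $H$. It is continuous because $K(\beta)$ fixes $H_\beta$ pointwise. Taking $f=1$ in (3) also gives

$$
E_\delta\,\rho(g)|_{H_\beta}=R([g]_{\delta\beta})\qquad\text{for all }\delta,\beta .
$$

To conclude that $\bar\rho=R$, it remains to show that $H(\beta)\subset H_\beta$. Let $\eta\in H(\beta)$, and take $m$ and $h$ as in (2). Applying $R$ to (2) gives $E_m\rho(h)E_m=E_\beta$. Therefore

$$
\|E_m\eta-E_\beta\eta\|=\|E_m\rho(h)(\eta-E_m\eta)\|\le\|\eta-E_m\eta\| .
$$

Letting $m\to\infty$ gives $\eta=E_\beta\eta$, as required.

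Finally, suppose that $R=\bar\rho_0$ for a continuous unitary representation $\rho_0$. The construction returns $\rho_0$, because $\bigcup_\beta H(\beta)$ is dense and $\bar\rho_0([g]_{\alpha\beta})=\rho_0(g)|_{H(\beta)}$ for large $\alpha$. Both constructions respect unitary equivalence. $\square$
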